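# Nonlinear Harness Processes Can Be Smooth in Two Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider harness processes $h_{t+1}(z)=\phi(h_t(z+\cdot))+\xi_{t+1}(z)$ whose local rule $\phi$ commutes with the addition of constants but need not be linear. In dimensions one and two, the heights of a linear harness have no invariant distribution. For Gaussian noise, and for any centered noise with finite variance and an almost everywhere continuous density, we construct a finite-range rule on $\mathbb Z^2$ whose heights have a translation-invariant stationary distribution with finite variance. Thus a homogeneous local dynamics with independent noise can break a continuous symmetry in the plane, and no Mermin–Wagner theorem holds for this class. The example has a linear hydrodynamic limit, and it roughens when the noise is increased. With Gaussian noise no such example exists in dimension one. The one deep external input is Gács's theorem on information storage in noisy cellular automata.

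## Notation and Symbols

- $\mathbb T=\mathbb R/\mathbb Z$, and $\langle\theta\rangle$ is the representative of $\theta\in\mathbb T$ in $[-\frac12,\frac12)$.
- $\nabla\theta(y)=\theta(y)-\theta(y-1)$. Thus $\nabla^3\theta(y)=\theta(y)-3\theta(y-1)+3\theta(y-2)-\theta(y-3)$.
- $\mathbb P,\mathbb E$ refer to all the randomness. $\mathbf P,\mathbf E$ refer to the dual walk in a fixed environment.
- $C$ denotes finite positive constants that may change between occurrences.

# Chapter 1. Introduction

A randomly forced interface whose dynamics sees only height differences is expected to be rough in one and two dimensions. The basic model is the Edwards–Wilkinson (EW) equation
$$\partial_t Z=\nu\Delta Z+\dot W .$$
On the lattice its variance grows like $t^{1/2}$ for $d=1$ and like $\log t$ for $d=2$. A linear macroscopic flux is taken as the sign of EW behavior, while a curved flux leads to the Kardar–Parisi–Zhang equation. For planar Gibbs measures roughness is a theorem of Mermin–Wagner type, valid for very general interactions [3, 7, 14, 15].

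Hammersley [11] introduced harnesses to understand whether small local errors in a crystal accumulate into long-range misorientation. In his serial harness each height is replaced by a weighted average of its neighbors plus noise. Hsiao [12] found the orders of the fluctuations in continuous time. Toom [22] related convergence to the tails of the noise, and Ferrari and Niederhauser [6] gave a random walk representation. Zhai [24] and Seppäläinen and Zhai [20] classified the invariant distributions of the increments under moment conditions, and proved the EW limit for $d=1$. It is also shown in [20] that the heights have an invariant distribution exactly when $d\ge3$. All of this concerns linear rules. It leaves open whether some other local rule can keep a planar surface flat.

The physics literature offers arguments in both directions. Roughening has been used to exclude certain ordered phases of generic local dynamics in $d\le2$ [2]. On the other hand, planar order is predicted for flocks [21], under an imposed shear or elongational flow [16, 17], and at the spin-wave level for conserved noise [26]. See [25] for a review. These mechanisms rely on a coupling of the symmetry to spatial rotations, on an external inhomogeneous drive, or on noise of a special form. We know of no earlier proof of planar order for a homogeneous, autonomous, finite-range dynamics with i.i.d. Gaussian noise.

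We give such a proof within the class of harnesses. For Gaussian noise the outcome is a sharp statement:

> *There is a finite-range harness on $\mathbb Z^d$ whose heights have an invariant distribution if and only if $d\ge2$.*

Our rule stays within a bounded distance of a weighted average of four neighbors. The fractional parts of the heights in each column run a copy of Gács's fault-tolerant automaton [8]. All columns remember one common velocity profile, which biases the weights. The dual walk therefore moves in a layered flow of the kind studied by Matheron and de Marsily [13], and such flows are known to make planar walks transient [4].

Three difficulties have to be overcome.

1. The automaton must be run on height differences, with no reference level and no preferred sites.
2. Writing into the fractional parts causes rounding errors, which depend nonlinearly on the heights and could accumulate.
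3. The automaton makes errors whose correlations are not described by Gács's theorem.

For the first we borrow the sliding-window selection of [19]. For the second we give each column a three-parameter symmetry, which acts as a dither in the sense of quantization theory [9] and makes the rounding errors exactly orthogonal. For the third we arrange that the dual walk never meets a column twice. Two dual walks then differ by an explicit drift plus a martingale, and we apply a small-ball estimate in the spirit of [1, 10].

The rule is built for the purpose and is not monotone. We do not claim that smoothness holds from the flat initial state, or that it survives perturbations of the rule. The corresponding questions for general monotone rules and for compact spins are not settled here.

Chapter 2 describes the model (Section 2.1) and states the results on invariant measures (Section 2.2) and height fluctuations (Section 2.3). Chapter 3 contains the proofs. Two elementary estimates are placed in Appendices A and B.

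# Chapter 2. The nonlinear harness and the main results

## 2.1 The model

A *rule* on $\mathbb Z^d$ is a Borel function $\phi:\mathbb R^{\mathbb Z^d}\to\mathbb R$ that depends only on the coordinates in some box $[-r,r]^d$ and satisfies
$$\phi(h+c)=\phi(h)+c,\qquad c\in\mathbb R .$$
Its *harness process* is
$$h_{t+1}(z)=\phi\big(h_t(z+\cdot)\big)+\xi_{t+1}(z),\qquad z\in\mathbb Z^d,\ t\ge0, \tag{2.1}$$
with $h_0$ independent of the noise. The process of [24] is the case $\phi(h)=\sum_k w(k)h(k)$. We assume:

**(N)** The $\xi_t(z)$ are i.i.d. with mean zero, variance $\sigma^2<\infty$, and a density that is continuous Lebesgue-almost everywhere.

### Gács's automaton

Let $\mathcal A$ be a finite set and $G:\mathcal A^3\to\mathcal A$. For $c\in\mathcal A^{\mathbb Z}$ write $Gc(y)=G(c(y-1),c(y),c(y+1))$. A process $(c_t)_{t\ge0}$ in $\mathcal A^{\mathbb Z}$ has a *fault* at $(y,t+1)$ if $c_{t+1}(y)\ne Gc_t(y)$. It is an *$\varepsilon$-perturbation* of $G$ if, for every $t$ and every finite $B\subset\mathbb Z$,
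$$\mathbb P\big(\text{faults at }(y,t+1)\text{ for all }y\in B\ \big|\ c_0,\dots,c_t\big)\le\varepsilon^{|B|}\quad\text{a.s.}$$

We quote the information storage theorem of [8], in the form in which every cell keeps its own bit.

**Theorem 2.1 (Gács).** *There exist $\mathcal A$, $G$, a map $b:\mathcal A\to\{-1,1\}$ and $\varepsilon\in(0,1)$ with the following property. For every $\varrho\in\{-1,1\}^{\mathbb Z}$ there is $c^\varrho\in\mathcal A^{\mathbb Z}$ such that every $\varepsilon$-perturbation of $G$ with $c_0=c^\varrho$ satisfies*
$$\mathbb P\big(b(c_t(y))=\varrho(y)\big)\ge\tfrac23\qquad\text{for all }t\ge0,\ y\in\mathbb Z .$$

We use nothing else about this automaton. Put $M=|\mathcal A|$ and identify $\mathcal A$ with the subgroup $\{0,\frac1M,\dots,\frac{M-1}M\}$ of $\mathbb T$. Let $[\theta]$ be the point of $\mathcal A$ nearest to $\theta$, with ties broken in a fixed way. Fix an integer $R$ and then $\delta>0$ such that
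$$14(R+1)^{-1/7}\le\varepsilon,\qquad (R+8)\delta\le(R+1)^{-(R+8)}. \tag{2.2}$$
Two further parameters, an integer $K$ and a scale $Q>0$, will depend on the noise.

### The rule on one column

For $\theta\in\mathbb T^{\mathbb Z}$ define
$$c(y)=[\nabla^3\theta(y)],\qquad S\theta(y)=b(c(y)),\qquad \lambda(y)=\langle K\nabla^3\theta(y)\rangle .$$
We call these the *symbol*, the *readout* and the *label* at $y$. The *anchor* $\ell(y)$ is the leftmost maximizer of $\lambda$ on $\{y-R,\dots,y-1\}$.

For $\ell\in\mathbb Z$, let $\theta^\ell$ be the unique sequence on $\{\ell-2,\ell-1,\dots\}$ that equals $\theta$ at $\ell-2,\ell-1,\ell$ and satisfies $\nabla^3\theta^\ell(y)=Gc(y)$ for all $y>\ell$. Set
$$\Theta\theta(y)=\theta^{\ell(y)}(y)+\nabla^2\theta(\ell(y)). \tag{2.3}$$
The map $\Theta$ commutes with translations of $\mathbb Z$. The value $\Theta\theta(y)$ depends only on $\theta$ in $[y-R-3,y+1]$.

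### The rule on the plane

Let $\kappa=1/10$. For $h:\mathbb Z^2\to\mathbb R$, write $\theta^x=h(x,\cdot)\bmod1$ and $S=S\theta^x(y)$. Define
$$Th(x,y)=\frac{1-\kappa S}4\sum_\pm h(x+1,y\pm1)+\frac{1+\kappa S}4\sum_\pm h(x+2,y\pm1), \tag{2.4}$$
$$\phi_1\big(h((x,y)+\cdot)\big)=Th(x,y)+\big\langle\Theta\theta^x(y)-Th(x,y)\big\rangle . \tag{2.5}$$
In words, the average $Th$ is rounded to the nearest real number whose fractional part is $\Theta\theta^x(y)$. Adding a constant to $h$ leaves $S$ unchanged and shifts $Th$ and $\Theta\theta^x$ by that constant. Hence $\phi_1$ is a rule. Our rule is
$$\phi(h)=Q\,\phi_1(h/Q). \tag{2.6}$$

It remains to choose $Q$ and $K$. Let $f$ be the density of $\xi/Q$. For each $j\in\mathbb Z$ such that $I_j=[\frac jK,\frac{j+1}K)$ lies in $(-\frac1{16M},\frac1{16M})$, put $\alpha_j=K^{-1}\inf_{I_j}f$. We require
$$K\ge16M,\qquad\sum_j\alpha_j\ge1-\frac\delta2,\qquad\max_j\alpha_j\le\frac\delta{72}. \tag{2.7}$$
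Under (N), as $K\to\infty$ we have $\sum_j\alpha_j\to\mathbb P(|\xi|<Q/(16M))$ by dominated convergence, and $\max_j\alpha_j\to0$. So (2.7) holds if we take first $Q$ and then $K$ large.

## 2.2 Invariant measures

The results of this section are proved in Section 3.4.

**Theorem 2.2.** *Let $d=2$, assume (N), and choose $Q,K$ as in (2.7). The harness process with rule (2.6) has an invariant distribution $\pi_0$ on $\mathbb R^{\mathbb Z^2}$ that is invariant under all lattice translations and satisfies*
$$\int h(0)\,d\pi_0=0,\qquad\int h(0)^2\,d\pi_0<\infty .$$

The law $\pi_c$ of $h+c$ under $\pi_0$ is again invariant and has mean $c$. So the symmetry $h\mapsto h+c$ is broken into a continuum of stationary states. In each of them the variance of $h(z)-h(z')$ is bounded uniformly in $z,z'$.

The rule (2.6) is discontinuous. With two sites per unit cell the rounding can be dispensed with.

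**Theorem 2.3.** *Let the noise be i.i.d. centered Gaussian on $\mathbb Z^2\times\{+,-\}$. There is a finite-range $C^\infty$ update, commuting with the translations of $\mathbb Z^2$ and with the addition of a common constant to all heights, whose harness process has a translation-invariant invariant distribution with finite variance.*

## 2.3 Height fluctuations

The results of this section are proved in Sections 3.4 and 3.5.

**Theorem 2.4.** *In the setting of Theorem 2.2, one can associate with every $u:\mathbb Z^2\to\mathbb R$ a random initial state $h_0^u$, with $|h_0^u-u|\le Q/2$ everywhere, so that the following hold.*

*(a) (Smoothness.) If $u$ is bounded, then $\sup_{t,z}\mathbb E[h_t(z)^2]<\infty$. If $u=0$, then also $\mathbb Eh_t(z)=0$.*

*(b) (Linear flux.) Let $v:\mathbb R^2\to\mathbb R$ be continuous, and let $h^N$ start from $h_0^u$ with $u=Nv(\cdot/N)$. For all $t\ge0$ and $z\in\mathbb R^2$,*
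$$N^{-1}h^N_{\lfloor Nt\rfloor}(\lfloor Nz\rfloor)\longrightarrow v\big(z+t(\tfrac32,0)\big)\quad\text{in probability.}$$

*(c) (Roughening.) Let $0<\sigma_1<\sigma_2<\infty$. One choice of $Q,K$ satisfies (2.7) for all Gaussian noises with $\sigma\in[\sigma_1,\sigma_2]$. Keep this rule and any one of the resulting initial states $h_0^0$. If the process is instead driven by Gaussian noise with $\sigma$ large enough, then $\operatorname{Var}h_t(z)\ge C^{-1}\log t$.*

Part (b) is the same type of transport limit as for the linear harness in [20, 24]. Together with (a), it shows that such a limit does not imply EW fluctuations in the plane.

The next theorem marks the limits of the phenomenon. Its proof uses standard ideas [5, 14, 23].

**Theorem 2.5.** *Let the noise be Gaussian and let $h_0$ be arbitrary.*

*(a) If $d=1$, then every rule satisfies $\mathbb P(|h_t(0)|\le L)\le CL/\sqrt{\log t}$ for $t\ge2$ and $L>0$. In particular there is no invariant distribution.*

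*(b) Let $d=2$. Suppose $\phi$ is nondecreasing in each coordinate, and that for some $\mu\in\mathbb R^2$ we have $\phi(h+A)=\phi(h)+A(\mu)$ for all affine functions $A$. Then $\operatorname{Var}(h_t(0)\mid h_0)\ge C^{-1}\log t$.*

Linear rules have invariant distributions when $d\ge3$ [20]. Theorems 2.2 and 2.5(a) therefore give the following.

**Corollary 2.6.** *For Gaussian noise, some rule on $\mathbb Z^d$ has an invariant distribution for the heights if and only if $d\ge2$.*

# Chapter 3. Proofs

Dividing heights and noise by $Q$, we assume $Q=1$.

## 3.1 Preliminary lemmas

**Lemma 3.1.** *Let $\theta\in\mathbb T^{\mathbb Z}$.*

*(a) If $\ell(y)=\ell(y-1)=\ell(y-2)=\ell(y-3)$, then $\nabla^3\Theta\theta(y)=Gc(y)$.*

*(b) For $U,V,W\in\mathbb T$ put*
$$P_t(y)=U+Vy+W\Big(\frac{y(y-1)}2+t\Big).$$
*Then $S(\theta+P_t)=S\theta$ and $\Theta(\theta+P_t)=\Theta\theta+P_{t+1}$.*

*(c) If $U,V,W$ are independent and uniform, then the variables $P_t(y)$, $(t,y)\in\mathbb Z^2$, are uniform and pairwise independent.*

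*Proof.* (a) On $\{y-3,\dots,y\}$ the sequence $\Theta\theta$ equals $\theta^\ell$ plus a constant, where $\ell<y-3$ is the common anchor.

(b) Since $\nabla^3P_t=0$, adding $P_t$ does not change symbols, labels or anchors, and $(\theta+P_t)^\ell=\theta^\ell+P_t$. The last term of (2.3) gains $\nabla^2P_t=W$.

(c) The integer vectors $(1,y,\frac{y(y-1)}2+t)$ are distinct and have first coordinate $1$. So any two are linearly independent. Hence every nontrivial character of a pair $(P_t(y),P_{t'}(y'))$ has mean zero. ∎

Our chains are not Feller, but the noise makes up for this. Call a function *local* if it depends on finitely many coordinates. Let $\mathcal N$ be the law of one time slice of the noise, on a countable power of $\mathbb R$ or $\mathbb T$.

**Lemma 3.2.** *If $\hat\mu_n\Rightarrow\hat\mu$, then $\int F\,d(\hat\mu_n*\mathcal N)\to\int F\,d(\hat\mu*\mathcal N)$ for every bounded local Borel function $F$.*

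*Proof.* The convolution of a bounded Borel function with an integrable density is bounded and continuous. ∎

The transition operators of our chains preserve bounded local Borel functions. Consider Cesàro averages of the laws of such a chain, and suppose the averaged laws before the last addition of noise are tight. By Lemma 3.2, a subsequence converges on all bounded local Borel functions, and the limit is invariant.

**Lemma 3.3.** *Let $(\lambda(y))_{y\in\mathbb Z}$ be i.i.d. with a continuous distribution. For finite $B\subset\mathbb Z$,*
$$\mathbb P\Big(\lambda(y)=\max_{[y-R,y]}\lambda\ \text{ for all }y\in B\Big)\le(R+1)^{-|B|}.$$
*The same holds with the windows $[y,y+R]$.*

*Proof.* List $B$ as $y_1<\dots<y_k$. Put $\Lambda_i=\Lambda_{i-1}\cup[y_i-R,y_i]$ if $i>1$ and $y_{i-1}\ge y_i-R$. Otherwise put $\Lambda_i=[y_i-R,y_i]$. By induction, the event implies that $\lambda(y_i)=\max_{\Lambda_i}\lambda$ for every $i$.

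These are record events in i.i.d. sequences indexed by disjoint intervals. They are therefore independent, with probabilities $1/|\Lambda_i|\le1/(R+1)$. Reflection gives the second claim. ∎

## 3.2 The column chain

By (2.5), the fractional parts in each column form an autonomous Markov chain on $\mathbb T^{\mathbb Z}$:
$$\theta_{t+1}=\Theta\theta_t+\xi_{t+1}. \tag{3.1}$$
We call it the *column chain*. Different columns use independent noise.

**Proposition 3.4.** *For every $\varrho\in\{-1,1\}^{\mathbb Z}$ the column chain has an invariant distribution $\nu$ with $\varrho(y)\int S\theta(y)\,d\nu\ge\frac14$ for all $y$.*

*Proof.* Choose $\hat\theta_0$ with $\nabla^3\hat\theta_0=c^\varrho$. Let $\theta_t=\hat\theta_t+\xi_t$ and $\hat\theta_{t+1}=\Theta\theta_t$ for $t\ge0$.

The symbols of $\theta_t$ may carry information about its labels, and hence about the next faults. We therefore construct a slightly different process $(\tilde c_t)$ and show that it is an $\varepsilon$-perturbation.

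*Step 1: a coupling.* Fix $t$ and condition on everything before time $t$, which determines $\hat\theta=\hat\theta_t$. Realize $\xi=\xi_t$ as follows, independently at each site.

- Draw $J(y)$, equal to $j$ with probability $\alpha_j$ and to a symbol $*$ with the remaining probability.
- Draw an independent $\omega(y)$, uniform on $[0,1)$.
- If $J(y)\ne*$, set $\xi(y)=(J(y)+\omega(y))/K$. Otherwise draw $\xi(y)$ from the residual density.

We now define integers $\tilde J(y)$ in two rounds. At each site certain values are *allowed*. If $J(y)$ is allowed, put $\tilde J(y)=J(y)$. Otherwise *flag* $y$, and draw $\tilde J(y)$ afresh from the law of $J(y)$ conditioned to be allowed. Given the allowed set, the flag and $\tilde J(y)$ are independent.

The first round treats $y\notin4\mathbb Z$. Here every value except $*$ is allowed.

The second round treats $y\in4\mathbb Z$. Let $\tilde\theta=\hat\theta+\tilde J/K$. A value $j\ne*$ is allowed if setting $\tilde J(y)=j$ puts each of
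$$\nabla^3\tilde\theta(y),\ \dots,\ \nabla^3\tilde\theta(y+3)$$
at distance more than $4/K$ from the midpoints between neighboring points of $\mathcal A$. Any four consecutive sites contain exactly one multiple of $4$. So the allowed sets are determined by $\hat\theta$ and the first-round values of $\tilde J$.

Each of the four quantities above has the form $\text{const}\pm j/K$ or $\text{const}\pm3j/K$. As $j$ varies, it stays in an arc of length at most $3/(8M)$. Since $K\ge16M$, at most one midpoint is within $4/K$ of this arc. Thus at most $4\cdot9=36$ values of $j$ are excluded. By (2.7), every site is flagged with probability at most $\delta$.

Put $\tilde c_t=[\nabla^3\tilde\theta]$. Let $\mathcal G_t$ be generated by $\tilde J$ and everything before time $t$, so that $\tilde c_0,\dots,\tilde c_t$ are $\mathcal G_t$-measurable. The construction has four properties.

1. If $\nabla^3\hat\theta_t(y)\in\mathcal A$, then $\tilde c_t(y)=\nabla^3\hat\theta_t(y)$, because $|\nabla^3\tilde J|/K<1/(2M)$. In particular $\tilde c_0=c^\varrho$.
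2. If no site of $[y-3,y]$ is flagged, the symbol of $\theta_t$ at $y$ is $\tilde c_t(y)$, because $|\nabla^3\omega|<4$.
3. Under the same condition, the label of $\theta_t$ at $y$ is $\lambda^*(y):=\langle\nabla^3(K\hat\theta+\omega)(y)\rangle$.
4. Given $\mathcal G_t$, the flags are independent with probabilities at most $\delta$, and the $\lambda^*(y)$ are i.i.d. uniform.

For the last assertion, note that $\omega$ is independent of $\mathcal G_t$, and that $\lambda^*(y)$ is uniform given $(\omega(y'))_{y'<y}$.

*Step 2: faults are rare.* The anchors at $y'$ and $y'-1$ can differ only if the largest label on $[y'-R-1,y'-1]$ occurs at an endpoint.

Suppose that no site of $[y-R-6,y+1]$ is flagged at time $t$, and that the anchors at $y-3,\dots,y$ agree. By Lemma 3.1(a) and property 2, $\nabla^3\hat\theta_{t+1}(y)=G\tilde c_t(y)$. By property 1, $\tilde c$ then has no fault at $(y,t+1)$.

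A fault at $(y,t+1)$ therefore implies an event of one of seven types:

- some site of $[y-R-6,y+1]$ is flagged at time $t$;
- for a specified $y'\in\{y,y-1,y-2\}$ and a specified endpoint of $[y'-R-1,y'-1]$, the maximum of $\lambda^*$ on that interval occurs at that endpoint.

Fix a type and a finite set $B'$. Given $\mathcal G_t$, the probability that this type occurs for all $y\in B'$ is at most $(R+1)^{-|B'|}$. For the last six types this is Lemma 3.3. For the first type, select at least $|B'|/(R+8)$ points of $B'$ with disjoint windows. The probability is at most $((R+8)\delta)^{|B'|/(R+8)}$, and (2.2) applies.

If all points of a set $B$ of size $k\ge1$ are faults, then one type occurs on a subset of size at least $k/7$. Given $\mathcal G_t$, this has probability at most
$$7\cdot2^k(R+1)^{-k/7}\le\varepsilon^k .$$
Hence $(\tilde c_t)$ is an $\varepsilon$-perturbation of $G$ started from $c^\varrho$.

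*Step 3: conclusion.* By Theorem 2.1 and property 2,
$$\mathbb P\big(S\theta_t(y)=\varrho(y)\big)\ge\tfrac23-4\delta\ge\tfrac58 .$$
So $\varrho(y)\,\mathbb E\,S\theta_t(y)\ge\frac14$ for all $t$ and $y$. Take a Cesàro limit using Lemma 3.2. ∎

The mean readout in Proposition 3.4 could depend on $\varrho$ in a complicated way. Convexity lets us prescribe it exactly.

**Lemma 3.5.** *There is a Borel family of invariant distributions $\nu_m$ of the column chain, indexed by $m\in[-\frac14,\frac14]^{\mathbb Z}$, such that $\int S\theta(y)\,d\nu_m=m(y)$ for all $y$.*

*Proof.* Every invariant distribution has the form $\hat\mu*\mathcal N$. By Lemma 3.2, the invariant distributions form a compact convex set, on which the affine map $\nu\mapsto(\int S\theta(y)\,d\nu)_{y}$ is continuous. Its image $\mathcal C\subset\mathbb R^{\mathbb Z}$ is compact and convex.

Suppose a point $m$ of the cube lies outside $\mathcal C$. By separation there is a finitely supported $a$ with $a\cdot m>\sup_{m'\in\mathcal C}a\cdot m'$. Apply Proposition 3.4 with $\varrho(y)$ the sign of $a(y)$, chosen arbitrarily where $a(y)=0$. It shows that the supremum is at least $\frac14\|a\|_1\ge a\cdot m$, a contradiction.

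Finally, a continuous surjection between compact metric spaces has a Borel right inverse [18, Chapter I]. ∎

## 3.3 The dual walk

### The initial state

Let $m(y)$, $y\in\mathbb Z$, be i.i.d. uniform on $[-\frac14,\frac14]$. Given $m$, let $\vartheta_0^x$, $x\in\mathbb Z$, be i.i.d. with law $\nu_m$. Independently, let $\Gamma_x=(U_x,V_x,W_x)$ be i.i.d. uniform on $\mathbb T^3$. Let $P^x_t$ be the corresponding functions from Lemma 3.1. Define
$$h_0^u=u+e_0,\qquad e_0(x,y)=\big\langle\vartheta_0^x(y)+P_0^x(y)-u(x,y)\big\rangle. \tag{3.2}$$

Let $\vartheta^x_t$ solve (3.1) from $\vartheta_0^x$ with the noise of column $x$. By Lemma 3.1(b),
$$h_t(x,\cdot)\equiv\vartheta_t^x+P_t^x\pmod 1 .$$
The readouts are therefore $S_t^x=S\vartheta_t^x$, and they do not involve $\Gamma$. Given $m$, the arrays $S^x=(S^x_t(y))_{t,y}$ are i.i.d. in $x$, and
$$\mathbb E[S_t^x(y)\mid m]=m(y). \tag{3.3}$$
For $t\ge1$ the evolution reads
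$$h_t=Th_{t-1}+e_t+\xi_t,\qquad e_t(x,y)=\big\langle\Theta\vartheta^x_{t-1}(y)+P_t^x(y)-Th_{t-1}(x,y)\big\rangle. \tag{3.4}$$

### The representation

Fix $t$ and $z\in\mathbb Z^2$. The *dual walk* $Z_n=(X_n,Y_n)$, $0\le n\le t$, starts at $z$. Its second coordinate is a simple symmetric random walk, independent of the readouts. Its first coordinate satisfies $X_{n+1}=X_n+1+B_n$. Given the readouts, the whole path $Y$ and the earlier steps, $B_n$ is Bernoulli with parameter
$$\tfrac12\big(1+\kappa S^{X_n}_{t-1-n}(Y_n)\big).$$
Put
$$p_n(z')=\mathbf P(Z_n=z'),\qquad q_n=\mathbb E\sum_{z'}p_n(z')^2 .$$
Iterating (3.4) gives the analogue of the representation in [6, 24]:
$$h_t(z)=\mathbf E[u(Z_t)]+\sum_{n=0}^t\mathbf E[e_{t-n}(Z_n)]+\sum_{n=0}^{t-1}\mathbf E[\xi_{t-n}(Z_n)]. \tag{3.5}$$

Both $p_n$ and the rounding errors depend on the noise. Nevertheless the variance formula of the linear theory survives.

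**Lemma 3.6.** *The variable $h_t(z)-\mathbf E[u(Z_t)]$ has mean zero and variance*
$$\frac1{12}\sum_{n=0}^tq_n+\sigma^2\sum_{n=0}^{t-1}q_n .$$
*This remains true if the initial state (3.2) is driven by any other centered i.i.d. noise, with $\sigma^2$ its variance.*

*Proof.* Let $\mathcal K$ be generated by $m$, all the $\vartheta_0^x$, and all the noise. The readouts and the $p_n$ are $\mathcal K$-measurable.

By induction on $s$, the column $h_s(x,\cdot)$ is a function of $\mathcal K$ and $(\Gamma_{x'})_{x'\ge x}$. By (2.4), $Th_s(x,\cdot)$ is then a function of $\mathcal K$ and $(\Gamma_{x'})_{x'>x}$.

Condition on $\mathcal K$ and $(\Gamma_{x'})_{x'>x}$. By (3.2) and (3.4), each $e_s(x,y)$ equals $\langle P_s^x(y)+\text{const}\rangle$. By Lemma 3.1(c), these variables are uniform on $[-\frac12,\frac12)$ and pairwise independent as $(s,y)$ varies. The errors in the columns $x'>x$ are fixed by the conditioning.

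It follows that, given $\mathcal K$, all the variables $e_s(x,y)$ are centered and orthogonal, with variance $\frac1{12}$. The first sum in (3.5) therefore has conditional mean zero and second moment $\frac1{12}\sum_{n\le t}q_n$. It is orthogonal to the second sum, which is $\mathcal K$-measurable.

Write the second sum as $\sum_xA_x$, where
$$A_x=\sum_{n<t}\sum_yp_n(x,y)\,\xi_{t-n}(x,y).$$
The walk moves strictly to the right and reads a column only when leaving it. So $p_n(x,\cdot)$ depends only on readouts in the columns $x'<x$, and it is independent of the noise in column $x$. Thus the $A_x$ are martingale differences in $x$, and
$$\mathbb EA_x^2=\sigma^2\,\mathbb E\sum_{n<t}\sum_yp_n(x,y)^2 .$$
Summing over $x$ completes the proof. ∎

### Collisions of two dual walks

The next estimate assumes nothing about correlations inside a column.

**Proposition 3.7.** *Let $m$ be i.i.d. uniform on $[-\frac14,\frac14]$. Given $m$, let $S^x$, $x\in\mathbb Z$, be i.i.d. arrays with values in $[-1,1]$ that satisfy (3.3). Then, uniformly in $z$ and in $2\le n\le t$,*
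$$q_n\le C\,n^{-21/20}(\log n)^{5/2}.$$

*Proof.* Let $Z,Z'$ be two dual walks that are independent given the readouts. Then $q_n=\mathbb P(X_n=X_n',\,Y_n=Y_n')$.

*Step 1: the horizontal coordinate.* Condition on $m,Y,Y'$. Put $\beta_j=B_j-\frac12(1+\kappa m(Y_j))$, and define $\beta_j'$ likewise. Then
$$X_n-X_n'=d_n+\sum_{j<n}\beta_j-\sum_{j<n}\beta_j',\qquad d_n=\frac\kappa2\sum_{j<n}\big(m(Y_j)-m(Y_j')\big).$$

We reveal the steps in order of position instead of time. Call a walk *active* if it has made fewer than $n$ steps. At each stage, find the leftmost column occupied by an active walk, and let every active walk in that column make one step. The columns used increase strictly. So each stage reads an array $S^x$ that is independent of all earlier stages.

Let $H$ start at $d_n$. At each stage add to it the newly revealed $\beta_j$, or $-\beta'_{j'}$, or both. Its final value is $X_n-X_n'$.

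By (3.3), the increments of $H$ have conditional mean zero. Each $\beta_j$ and $\beta'_{j'}$ has conditional variance in $[\frac{1-\kappa^2}4,\frac14]$. When both walks move, the covariance of their steps is $\kappa^2/4$ times the covariance of two readouts, so it is at most $\kappa^2/4$ in absolute value.

A stage that uses $i\in\{1,2\}$ steps therefore has conditional variance $iv$, with
$$v\in\Big[\frac{1-2\kappa^2}4,\frac{1+\kappa^2}4\Big]=[0.245,\,0.2525].$$
In total exactly $2n$ steps are used. Lemma A.1 gives
$$\mathbb P(X_n=X_n'\mid m,Y,Y')\le Cn^{-3/10}\big(1+d_n^2/n\big)^{-4}. \tag{3.6}$$

*Step 2: averaging over the profile.* Let
$$L(y)=\#\{j<n:Y_j=y\}-\#\{j<n:Y_j'=y\},$$
so that $d_n=\frac\kappa2\sum_yL(y)m(y)$. Suppose $L\ne0$. Given $Y,Y'$, the variable $d_n$ is a sum of independent uniform variables. It has a log-concave density, and its standard deviation is a constant multiple of $\|L\|_2$. A log-concave density is bounded by an absolute constant divided by its standard deviation. Hence, whether or not $L=0$,
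$$\mathbb E\big[(1+d_n^2/n)^{-4}\mid Y,Y'\big]\le C\min\big(1,\sqrt n/\|L\|_2\big). \tag{3.7}$$

*Step 3: averaging over the vertical coordinates.* Put $D_j=(Y_j-Y_j')/2$ and $I=\sum_{j<n}D_j$. Then $2I=\sum_y(y-Y_0)L(y)$.

Outside an event of probability at most $Cn^{-2}$, both $Y$ and $Y'$ stay within $\sqrt n\log n$ of $Y_0$ up to time $n$. In that case the Cauchy–Schwarz inequality gives $|I|\le C(\sqrt n\log n)^{3/2}\|L\|_2$. Set $\rho_n=n^{5/4}(1+\log n)^{3/2}$. By (3.6) and (3.7),
$$q_n\le Cn^{-3/10}\,\mathbb E\big[\mathbf 1\{D_n=0\}\min(1,\rho_n/|I|)\big]+Cn^{-2}.$$

Since $|I|\le n^2$, a dyadic decomposition and Lemma B.1 bound the expectation by
$$\sum_{0\le i\le C\log n}2^{1-i}\,\mathbb P\big(D_n=0,\ |I|\le2^i\rho_n\big)\le C\rho_nn^{-2}\log n\le Cn^{-3/4}(\log n)^{5/2}.$$
Finally, $\frac3{10}+\frac34=\frac{21}{20}$. ∎

## 3.4 Proofs of the results on the smooth phase

*Proof of Theorem 2.4(a).* Lemma 3.6 and Proposition 3.7 give
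$$\mathbb E\big[(h_t(z)-\mathbf E[u(Z_t)])^2\big]\le C \tag{3.8}$$
for all $u$, $t$ and $z$. If $u$ is bounded, so is $\mathbf E[u(Z_t)]$. The assertion about the mean is part of Lemma 3.6. ∎

*Proof of Theorem 2.2.* Start from $h_0^0$. Let $\mu_n$ be the average of the laws of $h_t(z+\cdot)$ over $1\le t\le n$ and $z\in[1,n]^2$. Then $\mu_n=\hat\mu_n*\mathcal N$, where $\hat\mu_n$ is the corresponding average for $h_t-\xi_t$. By Theorem 2.4(a), the $\hat\mu_n$ are tight.

By Lemma 3.2, a subsequence of $(\mu_n)$ converges on all bounded local Borel functions to a law $\pi_0$. One step of the dynamics, or a unit translation, changes the $\mu_n$-integral of such a function by $O(1/n)$. So $\pi_0$ is invariant under both. Its second moment is finite by Fatou's lemma, and its mean is zero by uniform integrability. ∎

*Proof of Theorem 2.4(b).* With the notation of Proposition 3.7,
$$X_n-X_0-\tfrac32n=\frac\kappa2\sum_{j<n}m(Y_j)+\sum_{j<n}\beta_j .$$
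The last sum is a martingale with bounded increments. The first sum has mean zero, and its variance is at most $C\sum_{i,j<n}\mathbb P(Y_i=Y_j)\le Cn^{3/2}$. Thus $(Z_n-Z_0)/n\to(\frac32,0)$ in probability, uniformly in the starting point.

The steps of the walk are bounded and $v$ is continuous. So for the walk started from $\lfloor Nz\rfloor$ at time $\lfloor Nt\rfloor$,
$$\mathbf E\big[v(Z_{\lfloor Nt\rfloor}/N)\big]\to v\big(z+t(\tfrac32,0)\big)\quad\text{in }L^1.$$
Now divide (3.8) by $N^2$. ∎

*Proof of Theorem 2.3.* Write $h(z,\pm)=g(z)\pm a(z)$. The noises $\xi^g$ and $\xi^a$ that drive $g$ and $a$ are independent i.i.d. Gaussian fields.

Fix $\delta'\le\frac1{24}$ with $(4\delta')^{1/3}\le\varepsilon$. Embed $\mathcal A$ in $\mathbb R$ as an arithmetic progression, with spacing so large that $|\xi^a|$ exceeds half the spacing with probability at most $\delta'$. Let $[\cdot]$ again denote the nearest point of $\mathcal A$. Call a real number *ambiguous* if it is within $\eta$ of a midpoint between neighboring points of $\mathcal A$.

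The Gaussian density is positive and continuous. So we can choose $\eta>0$ so small that no point of $\mathcal A$ is ambiguous and
$$\mathbb P\big(\mu+\xi^a\text{ is ambiguous}\ \big|\ [\mu+\xi^a]=c\big)\le\delta'$$
for all $c\in\mathcal A$ and all $\mu$ in the convex hull of $\mathcal A$.

Choose smooth functions $\tilde G:\mathbb R^3\to\operatorname{conv}\mathcal A$ and $\tilde b:\mathbb R\to[-1,1]$ that agree with $G([\cdot],[\cdot],[\cdot])$ and $b([\cdot])$ when no argument is ambiguous. Define the update by
$$a_{t+1}(x,\cdot)=\tilde Ga_t(x,\cdot)+\xi^a_{t+1}(x,\cdot),\qquad g_{t+1}=Tg_t+\xi^g_{t+1},$$
where $T$ is (2.4) with $S=\tilde b(a_t(x,y))$. This update is smooth and has the required symmetries.

Start one column from $c^\varrho$. Given $a_0,\dots,a_{t-1}$ and $[a_t]$, its sites are ambiguous at time $t$ independently, each with probability at most $\delta'$. A fault of $[a]$ at $(y,t+1)$ requires an ambiguous value at one of $y-1,y,y+1$, or a value of $|\xi^a_{t+1}(y)|$ above half the spacing. Among any $k$ sites, at least $k/3$ have disjoint neighborhoods. So $k$ prescribed faults have conditional probability at most $(4\delta')^{k/3}\le\varepsilon^k$.

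Theorem 2.1 now gives the conclusion of Proposition 3.4 for this column chain. Since $\tilde G$ is bounded, its invariant laws form a compact set, and the proof of Lemma 3.5 applies unchanged.

Draw $m$ as before, start the columns of $a$ independently from $\nu_m$, and put $g_0=0$. The readouts are independent of $\xi^g$, so
$$\mathbb E[g_t(z)^2]=\operatorname{Var}(\xi^g)\sum_{n<t}q_n\le C$$
by Proposition 3.7. Also $\mathbb E[a_t(z)^2]\le C$. Average as in the proof of Theorem 2.2. ∎

## 3.5 Proofs of the lower bounds

*Proof of Theorem 2.4(c).* The Gaussian densities with $\sigma\in[\sigma_1,\sigma_2]$ are tight, bounded and equicontinuous. So (2.7) can be met for all of them at once.

For large $\sigma$, the density of $\xi\bmod1$ is at least $1-\frac1{2(R+5)}$ everywhere. We can then couple two copies of the column chain as follows. At each space-time point, with probability $1-\frac1{2(R+5)}$ both take the same uniform value. Otherwise they use the same residual noise.

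Since $\Theta\theta(y)$ depends on $R+5$ sites, the copies disagree at any given site at time $s$ with probability at most $2^{-s}$. The chain thus has a unique invariant law, which is translation invariant. So for some constant $m_\infty$,
$$\big|\mathbb E[S_s^x(y)\mid m]-m_\infty\big|\le8\cdot2^{-s}.$$

Given $m$ and $Y$, the steps $B_j$ are independent, because they use distinct columns. They also use distinct times. Hence the mean of their sum differs from $\frac n2(1+\kappa m_\infty)$ by at most a constant. It follows that $Z_n$ lies in a deterministic disc of radius $C\sqrt n$ with probability at least $\frac12$. By the Jensen and Cauchy–Schwarz inequalities,
$$q_n\ge\sum_{z'}\big(\mathbb Ep_n(z')\big)^2\ge\frac1{Cn}.$$
Lemma 3.6 completes the proof. ∎

*Proof of Theorem 2.5.* (a) For $0\le n<t$, the height $h_t(0)$ depends on $\xi_{t-n}$ only through the sites of $[-rn,rn]$. Adding a constant to all these variables adds the same constant to $h_t(0)$.

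Let $\bar\xi_n$ be the average of these variables. Then $h_t(0)-\sum_{n<t}\bar\xi_n$ is a function of $h_0$ and of the deviations $\xi_{t-n}(z)-\bar\xi_n$. Since the noise is Gaussian, it is independent of the averages. So $h_t(0)$ has an independent Gaussian summand of variance
$$\sigma^2\sum_{n<t}\frac1{2rn+1}\ge C^{-1}\log t .$$

(b) Fix $h_0$. A monotone rule is Lipschitz. Wherever it is differentiable, the hypotheses make its gradient a probability vector with mean $\mu$. For $s\ge1$ the finite-dimensional marginals of $h_s$ have densities, so the chain rule applies almost surely.

As in [5], for $n<t$ the derivative $\partial h_t(0)/\partial\xi_{t-n}(\cdot)$ is the $n$-step distribution of a walk whose transition probabilities are these gradients. After subtracting $n\mu$, the walk is a martingale with bounded steps. So for $n\ge1$ at least half of its mass lies within $C\sqrt n$ of $n\mu$. Bessel's inequality and Gaussian integration by parts give
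$$\operatorname{Var}h_t(0)\ge\sigma^2\sum_{n<t}\sum_z\Big(\mathbb E\frac{\partial h_t(0)}{\partial\xi_{t-n}(z)}\Big)^2\ge C^{-1}\log t. \qquad ∎$$

# Appendix A. A small-ball estimate for martingales

A martingale whose variance is chosen adaptively can concentrate more than a random walk does [1, 10]. We need an explicit bound for nearly constant variance that also decays in the starting point.

**Lemma A.1.** *Let $H$ be a martingale started at $d\in\mathbb R$, with increments bounded by $2$. Each stage has a predictable cost $i\in\{1,2\}$ and conditional variance $iv$, where $v\in[0.245,0.2525]$ may be random. Suppose the process ends when the total cost is exactly $2n$, with $n\ge1$. Then, for an absolute constant $C$,*
$$\mathbb P(H_{\rm end}=0)\le Cn^{-3/10}(1+d^2/n)^{-4}.$$

*Proof.* Let
$$F(k,w)=k^{-3/10}\Big(1+\frac{w^2}{3k}\Big)^{-4},\qquad\tau=\frac{w^2}{3k+w^2},\qquad\gamma=\frac{4v}3\in[0.326,0.337].$$
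Differentiation gives
$$\frac{\partial_kF}F=\frac{4\tau-0.3}k,\qquad\frac v2\,\frac{\partial_w^2F}F=\frac{\gamma(1-\tau)(10\tau-1)}k .$$
Therefore
$$\partial_kF-\frac v2\partial_w^2F=\frac Fk\Big[(\gamma-0.3)(1-\tau)+\tau\big(3.7-10\gamma(1-\tau)\big)\Big]\ge\frac F{40k}.$$

Uniformly in $w$, the derivatives $\partial_k^2F$, $\partial_k\partial_wF$ and $\partial_w^3F$ are $O(k^{-3/2}F)$. For large $k$, the function $F$ changes by a bounded factor when its arguments change by at most $2$. So if $\Delta$ is the increment at a stage of cost $i$, Taylor's formula gives, conditionally on the past,
$$\mathbb EF(k-i,w+\Delta)\le F(k,w)\Big(1-\frac i{40k}+Ck^{-3/2}\Big)\le F(k,w)$$
for all $k\ge k_0$, where $k_0$ is an absolute constant.

Hence $F(k_0+\text{remaining cost},H)$ is a nonnegative supermartingale. It follows that
$$F(k_0,0)\,\mathbb P(H_{\rm end}=0)\le F(k_0+2n,d). \qquad ∎$$

# Appendix B. A local estimate for the integrated walk

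**Lemma B.1.** *Let $D_j$ be a random walk from $0$ with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Let $I=\sum_{j<n}D_j$. For $n\ge2$ and $\rho\ge n$,*
$$\mathbb P(D_n=0,\ |I|\le\rho)\le C\rho\,n^{-2}.$$

*Proof.* The pair $(D_n,I)$ has characteristic function
$$\mathbb Ee^{\mathrm i(\alpha D_n+\beta I)}=\prod_{j=0}^{n-1}\cos^2\frac{\alpha+j\beta}2 .$$
The Fejér kernel $w\mapsto\rho\int_{-1/\rho}^{1/\rho}(1-\rho|\beta|)e^{\mathrm i\beta w}\,d\beta$ is nonnegative, and it is at least $\frac12$ for $|w|\le\rho$. Hence
$$\mathbb P(D_n=0,\ |I|\le\rho)\le C\rho\int_{-1/\rho}^{1/\rho}\int_{-\pi}^\pi\prod_{j=0}^{n-1}\cos^2\frac{\alpha+j\beta}2\,d\alpha\,d\beta .$$

On this domain $|\alpha+j\beta|\le\pi+1<2\pi$. So each factor is at most $\exp(-(\alpha+j\beta)^2/C)$. Moreover,
$$\sum_{j=0}^{n-1}(\alpha+j\beta)^2=n\Big(\alpha+\frac{n-1}2\beta\Big)^2+\frac{n^3-n}{12}\beta^2 .$$
The double integral is therefore at most $Cn^{-1/2}n^{-3/2}$. ∎
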